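\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\md}{\mathrm{modes}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\algbox}[1]{\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\medskip}

\title{Instance-Optimal Learning of $k$-Modal Distributions via Pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution over $\{1,\dots,n\}$ is $k$-modal if it changes direction at most $k$ times. Daskalakis, Diakonikolas and Servedio showed how to learn such distributions efficiently in total variation distance, and later work brought the sample complexity down to the worst-case optimum.

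We give an algorithm that is optimal instance by instance. Let $R_m(p)$ be the expected error of the best $m$-sample histogram for $p$, with bins chosen by an oracle that knows $p$. For every $p$, our algorithm has expected error $O(R_m(p)+m^{-1/2})$. It has no tuning parameters and runs in time $O(m)$ on sorted samples. The best earlier guarantee of this type lost a factor of $\sqrt{\log m}$. We also prove a matching lower bound around every $p$, which holds even if the learner is told where the modes are.

A near-linear-time extension of the algorithm is proper without knowing $k$: with high probability, its hypothesis has no more modes than the target. Our main tool is a deviation inequality that holds for all interval partitions at once, charges each bin only its own standard deviation, and has no logarithmic factor.
\end{abstract}

\section{Introduction}

We study the problem of learning a distribution $p$ over $[n]=\{1,\dots,n\}$ from $m$ independent samples when $p$ is \emph{$k$-modal}, meaning that it has at most $k$ peaks and valleys. The main theorem of Daskalakis, Diakonikolas and Servedio \cite{DDS12} is that
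\[
\left(\frac{k\log(n/k)}{\eps^3}+\frac{k^2}{\eps^3}\log\frac k\eps\,\log\log\frac k\eps\right)\cdot\tilde O(\log(1/\delta))
\]
samples and polynomial time suffice to reach total variation error $\eps$ with probability $1-\delta$. They observe that the first term is necessary in the worst case. They also ask whether the hypothesis can itself be made $k$-modal, and whether one can do without knowing $k$.

The worst-case sample complexity has since been settled. However, $k$-modal distributions differ enormously in difficulty, and the worst-case bound does not distinguish among them. Our goal is to determine the difficulty of \emph{each} distribution up to a constant factor, and to match it with one fast algorithm that is proper and does not know $k$.

\subsection{Background and relation to previous work}

For a partition $\Pi$ of $[n]$ into intervals, let $g^\Pi$ be the function obtained by averaging $g$ over each interval. If $\widehat p$ is the empirical distribution of the $m$ samples, then $\widehat p^{\,\Pi}$ is the usual histogram estimate. Our benchmark is
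\[
R_m(p):=\min_\Pi\ \E\big[\dtv(p,\widehat p^{\,\Pi})\big].
\]

\paragraph{At most one mode.}
Birg\'e found the minimax rate for monotone densities \cite{Bir87a,Bir87b}. He then showed that the Grenander estimator essentially matches the best histogram on every decreasing density \cite{Bir89}, and extended this to unimodal densities \cite{Bir97}. Our benchmark comes from that work. Devroye and Reddad \cite{DR19} determined the discrete monotone minimax rate in all regimes.

\paragraph{Bounds that count pieces.}
Following Chan, Diakonikolas, Servedio and Sun \cite{CDSS13,CDSS14a,CDSS14b}, Acharya, Diakonikolas, Li and Schmidt \cite{ADLS17} obtained error
\begin{equation}\label{eq:count}
O\Big(\opt_{t,d}(p)+\sqrt{t(d+1)/m}\Big),
\end{equation}
where $\opt_{t,d}(p)$ is the distance from $p$ to the nearest $t$-piece polynomial of degree $d$. With $d=0$ this gives the optimal worst-case sample complexity for $k$-modal distributions, in time $O(m\log(1/\eps))$ after sorting. The TURF algorithm of Hao, Jain, Orlitsky and Ravindrakumar \cite{HJOR22} brings the coefficient of $\opt_{t,d}$ arbitrarily close to $2$, and can select $t$ from the data at an additive cost of $O(\sqrt{\log m/m})$. These algorithms are improper. Baraud, Halconruy and Maillard \cite{BHM22} prove bounds of the same type for an estimator defined by a minimax criterion over a given shape-constrained class.

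\paragraph{Bounds that weigh pieces.}
The bound (\ref{eq:count}) charges a light piece as much as a heavy one. The closest predecessor of our work is the SURF algorithm of Hao et al.\ \cite[Theorem 2]{HJOR20}, which does take masses into account. For $d=0$ it runs in time $O(m\log^2m)$ and has error
\begin{equation}\label{eq:surf}
O\Big(\min_\Pi\Big\{\|p-p^\Pi\|_1+\sum_{I\in\Pi}\sqrt{\widehat p(I)\log(m/\delta)/m}\Big\}\Big),
\end{equation}
where $\Pi$ ranges over partitions with endpoints at sample points. The logarithm comes from a union bound over intervals. It multiplies the sample complexity by $\log(m/\delta)$, so (\ref{eq:surf}) is not optimal even in the worst case. The recent Hellinger-distance guarantees of Compton and Li \cite{CL26} also carry logarithmic factors.

\paragraph{Controlling the number of modes.}
The principle of reporting the fewest modes compatible with the data appears in Donoho \cite{Don88} and in Davies and Kovac \cite{DK04}. For known $k$, an improper hypothesis can be made proper in polynomial time by dynamic programming for piecewise monotone regression (see \cite{Dem03}). We want this step to run in near-linear time, to work without $k$, and to preserve an instance-optimal error bound.

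\subsection{Our results}

Running times count arithmetic operations on $O(\log(mn))$-bit integers and assume that the samples are sorted. All hidden constants are absolute.

\begin{theorem}[Main]\label{thm:main}
Let $p$ be any distribution over $[n]$, let $0<\delta\le1/2$, and put
\[
\rho=R_m(p)+\sqrt{\log(1/\delta)/m}.
\]
\begin{enumerate}
\item[(i)] Algorithm {\tt Learn-Histogram} receives only $n$ and $m$ samples from $p$. It runs in time $O(m)$, and with probability at least $1-\delta$ its output $h$ satisfies $\dtv(p,h)=O(\rho)$. In particular, its expected error is $O(R_m(p)+m^{-1/2})$.
\item[(ii)] Algorithm {\tt Learn-Proper} also receives $\delta$. It runs in time $O(m\log n\log\log m)$, and with probability at least $1-\delta$ its output $h$ satisfies $\dtv(p,h)=O(\rho)$ and has no more modes than $p$.
\end{enumerate}
\end{theorem}

For every $\Pi$ we have $2R_m(p)\le\|p-p^\Pi\|_1+\sum_{I\in\Pi}\sqrt{p(I)/m}$. Thus Theorem~\ref{thm:main} removes the factor $\log m$ from (\ref{eq:surf}) and makes the dependence on $\delta$ additive. By Cauchy--Schwarz it also gives (\ref{eq:count}) for $d=0$ and the best $t$. The running time in (i) is lower than those of \cite{ADLS17,HJOR20,HJOR22}.

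Specializing to the worst case strengthens the theorem of \cite{DDS12} and answers the two questions above simultaneously. Let $\opt_k(p)$ be the total variation distance from $p$ to the nearest $k$-modal distribution.

\begin{corollary}\label{cor:kmodal}
Let $0\le k<n$ and $0<\eps\le1$. If $p$ is $k$-modal, then
\[
O\left(\frac{k+1}{\eps^3}\log\Big(1+\frac{\eps n}{k+1}\Big)+\frac{\log(1/\delta)}{\eps^2}\right)
\]
samples suffice for {\tt Learn-Proper}, which is told neither $k$ nor $\eps$, to output a $k$-modal $h$ with $\dtv(p,h)\le\eps$ with probability $1-\delta$. If $p$ is arbitrary and $k$ is given, the same sample size and running time yield a $k$-modal $h$ with $\dtv(p,h)\le O(\opt_k(p))+\eps$ with probability $1-\delta$.
\end{corollary}

On individual targets, Theorem~\ref{thm:main} can beat both earlier guarantees at once.

\begin{proposition}\label{prop:sep}
Let $s\ge2$, $\eps=1/(8s)$ and $\delta=1/10$. There are $2s$-modal distributions, on arbitrarily large domains, for which Theorem~\ref{thm:main} gives error $\eps$ with $O(\eps^{-2})$ samples. On these distributions the expression in (\ref{eq:count}) is at most $\eps$ only if $m=\Omega(\eps^{-3})$, whatever $t$ and $d$ are, and the one in (\ref{eq:surf}) is at most $\eps$ only if $m=\Omega(\eps^{-2}\log(1/\eps))$.
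\end{proposition}

Our second result shows that $R_m(p)$ is the right benchmark for all algorithms, whether or not they output histograms. No lower bound can hold at a single $p$, since an algorithm may simply output $p$, so we use a small neighborhood. Let $\mathcal B_m(p)$ be the set of distributions $q$ such that
\begin{itemize}
\item $q(x+1)-q(x)$ has the same sign ($+$, $-$ or $0$) as $p(x+1)-p(x)$ for every $x<n$;
\item $p/2\le q\le2p$ pointwise, and $\dtv(p,q)\le R_m(p)$.
\end{itemize}
Every member of $\mathcal B_m(p)$ has the same modes as $p$, in the same places.

\begin{theorem}\label{thm:lower}
For every $p$ and $m$, every $m$-sample algorithm has expected error at least $R_m(p)/1250-m^{-1/2}$ on some $q\in\mathcal B_m(p)$. Algorithm {\tt Learn-Histogram} has expected error $O(R_m(p)+m^{-1/2})$ on every $q\in\mathcal B_m(p)$.
\end{theorem}

So, up to a constant factor and an additive $O(m^{-1/2})$, our algorithm does as well on each neighborhood $\mathcal B_m(p)$ as the best algorithm designed for that neighborhood alone.

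\subsection{Our approach}

On a fixed partition, the total sampling error is typically at most $\sum_I\sqrt{p(I)/m}$. We prove that the same bound holds, up to a constant, for all partitions simultaneously (Theorem~\ref{thm:dev}). This cannot be shown interval by interval, because some short intervals do deviate by many standard deviations. However, a partition must cover the whole domain, so it can single out a short interval only by also paying for the intervals around it. We express this by associating a dyadic tree with each partition. There are at most $2^s$ trees with $s$ nodes, so a union bound costs only a constant per node.

The learner builds a tree by splitting at sample medians, estimates the bias of each node by comparing it with its refinements, and prunes the tree. The tree and the comparison statistic are variants of those in SURF \cite{HJOR20}. The selection rule follows Goldenshluger and Lepski \cite{GL11}, and bottom-up pruning goes back to \cite{BFOS84}. The new inequality lets us use a penalty with no logarithm. To reach linear time, we compress the information at a node with $N$ samples into a convex function with $O(\sqrt N)$ linear pieces.

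The same inequality gives a computable radius $r$ such that the true histogram on the chosen bins lies within $r$ of the empirical one. The true histogram has no more modes than $p$. It is therefore enough to find a hypothesis within $O(r)$ that has no more modes than \emph{any} histogram within $r$. We do so by putting a price on modes and splicing the optimal solutions for two adjacent prices.

\subsection{Discussion}

Theorem~\ref{thm:main} extends Birg\'e's comparison with the best histogram from one mode to any number of modes. The comparison turns out to need no shape assumption at all. Theorem~\ref{thm:lower} adds that, locally, knowing the shape is worth only a constant factor.

There are two respects in which we do not improve on earlier work. Our constants are large, whereas \cite{HJOR20,HJOR22} obtain small coefficients for the approximation error. Also, polynomials of higher degree can beat every histogram on a smooth target. By Theorem~\ref{thm:lower}, that gain cannot extend to all nearby distributions with the same modes.

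\section{Preliminaries}

\subsection{Notation and problem statement}

We assume $n\ge2$ and $m\ge4$. For $g:[n]\to\mathbb R$ and $I\subseteq[n]$, write $g(I)=\sum_{x\in I}g(x)$, $\|g\|_I=\sum_{x\in I}|g(x)|$ and $\|g\|=\|g\|_{[n]}$. Then $\dtv(p,q)=\|p-q\|/2$. A \emph{partition} is always a partition into nonempty intervals, called \emph{cells}. The \emph{flattening} $g^\Pi$ equals $g(I)/|I|$ on each cell $I$, so $\|g^\Pi\|=\sum_{I\in\Pi}|g(I)|$.

Let $\md(g)$ be the number of sign changes in the sequence of differences $g(x+1)-g(x)$, with zeros ignored. This is the number of extreme intervals in the sense of \cite{DDS12}, and $g$ is $k$-modal if $\md(g)\le k$. We write $\md_J(g)$ for the number of modes of the restriction of $g$ to an interval $J$; it is $0$ if $J$ is empty.

A learner receives $m$ independent samples from $p$ and outputs a distribution $h$. Its \emph{error} is $\dtv(p,h)$. Our learners describe $h$ by a list of cells and their masses. It is convenient to work with counts, so we let $N(x)$ be the number of samples equal to $x$ and put
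\[
f=mp,\qquad Z=N-f,\qquad \Delta=\big\lceil\sqrt{2m\ln(1/\delta)}\,\big\rceil\ge\sqrt m .
\]
We may assume $\delta\ge e^{-m}$. Otherwise the error bounds are trivial, and {\tt Learn-Proper} can output the uniform distribution.

\subsection{Basic tools}

\begin{fact}\label{fact:flat}
Let $\Pi$ be a partition.
\begin{enumerate}
\item[(a)] $\|g^\Pi\|\le\|g\|$.
\item[(b)] If $\phi$ is constant on a cell $I$, then $\|g-g^\Pi\|_I\le2\|g-\phi\|_I$.
\item[(c)] $2mR_m(p)\le\|f-f^\Pi\|+\sum_{I\in\Pi}\min\{2f(I),\sqrt{f(I)}\}$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (a) is the triangle inequality, and it holds on each cell separately. For (b), write $g-g^\Pi=(g-\phi)-(g-\phi)^\Pi$ on $I$. For (c), use $\|f-N^\Pi\|\le\|f-f^\Pi\|+\sum_I|Z(I)|$, and note that $N(I)\ge0$ has mean $f(I)$ and variance at most $f(I)$.
\end{proof}

\begin{fact}\label{fact:modes}
\begin{enumerate}
\item[(a)] Neither flattening $g$ nor applying a non-decreasing map to its values increases $\md(g)$.
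\item[(b)] If an interval $J$ is split into consecutive intervals $J_1,J_2$, then
\[
0\le\md_J(g)-\md_{J_1}(g)-\md_{J_2}(g)\le2.
\]
\end{enumerate}
\end{fact}
\begin{proof}
A function has at least $k\ge1$ modes exactly when its values strictly zigzag along some $k+2$ points. Such points for $g^\Pi$ lie in distinct cells. Moving each high point to a maximizer of $g$ in its cell, and each low point to a minimizer, gives a zigzag for $g$. A non-decreasing map either keeps the sign of a difference or makes it zero. This proves (a). For (b), if both parts are nonempty, the difference sequence on $J$ consists of those on $J_1$ and $J_2$ with one entry between them.
\end{proof}

We use two standard concentration bounds; see \cite{BLM13}.

\smallskip\noindent{\bf Bernstein's inequality.} A sum of independent centered variables, each at most $2$ in absolute value and with total variance at most $\sigma^2$, exceeds $\sqrt{2\sigma^2x}+4x/3$ with probability at most $e^{-x}$.

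\smallskip\noindent{\bf McDiarmid's inequality.} If $X$ is a function of $m$ independent variables, and changing one of them changes $X$ by at most $2$, then $\Pr[X>\E X+a]\le e^{-a^2/(2m)}$.

\smallskip
The next lemma converts partitions into trees. We apply it once to the true measure and once to the empirical one. A similar geometric summation is used for binary partitions in \cite{HJOR20}.

\begin{lemma}\label{lem:cut}
Let $\mu$ be a finite measure on $[n]$ or on $[0,1)$, and let $\Pi$ be a finite partition of that domain. Let $\mathcal V$ be a family of intervals, none contained in a cell of $\Pi$. Suppose that for each $j\in\mathbb Z$ the members of $\mathcal V_j=\{v\in\mathcal V:2^j\le\mu(v)<2^{j+1}\}$ are pairwise disjoint. Then
\[
\sum_{v\in\mathcal V}\sqrt{\mu(v)}\le20\sum_{I\in\Pi}\sqrt{\mu(I)}.
\]
\end{lemma}
\begin{proof}
A cell meets at most two members of $\mathcal V_j$, since a cell meeting three would contain the middle one. For $v\in\mathcal V_j$, the sum of $\min\{1,2^{-j}\mu(I)\}$ over the cells $I$ that meet $v$ is at least $1$. Hence $|\mathcal V_j|\le2\sum_I\min\{1,2^{-j}\mu(I)\}$. Multiply by $2^{(j+1)/2}$ and sum over $j$, using
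\[
\sum_{j\in\mathbb Z}2^{j/2}\min\{1,2^{-j}a\}\le\frac{2\sqrt a}{1-2^{-1/2}}\le7\sqrt a
\]
and $14\sqrt2<20$.
\end{proof}

Finally, Fact~\ref{fact:flat}(c) has a converse, whose routine proof is in Appendix~\ref{app:bench}.

\begin{lemma}\label{lem:bench}
Some partition $\Pi$ satisfies $\|f-f^\Pi\|+\sum_{I\in\Pi}\big(\sqrt{f(I)}+1\big)=O(mR_m(p)+\sqrt m)$.
\end{lemma}

\section{Learning $k$-modal distributions}

We prove Theorem~\ref{thm:main}(i) in Section~\ref{sec:improper} and Theorem~\ref{thm:main}(ii) in Sections~\ref{sec:proper} and~\ref{sec:reduce}. Randomness enters only through the following inequality, which we prove in Section~\ref{sec:dev}.

\begin{theorem}[Partition inequality]\label{thm:dev}
Let $C_0=1200$. With probability at least $1-\delta$, every partition $\Pi$ of $[n]$ satisfies
\[
\sum_{I\in\Pi}|Z(I)|\le C_0\sum_{I\in\Pi}\sqrt{f(I)}+\Delta .
\]
\end{theorem}

For $t$ cells the right side is at most $C_0\sqrt{tm}+\Delta$, which is the bound given by the VC inequality in \cite{DDS12,ADLS17}. Let $\mathcal E$ denote the event in the theorem.

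We need a version that the algorithm can evaluate. Define the \emph{cost} of an interval by $c(I)=\lfloor\sqrt{N(I)}\rfloor+1$, and let $\lambda=C_0^2+2C_0$. We have
\[
C_0\sqrt{f(I)}\le C_0\sqrt{N(I)}+C_0\sqrt{|Z(I)|}\le C_0\sqrt{N(I)}+\tfrac12|Z(I)|+\tfrac12C_0^2 .
\]
Substituting and rearranging shows that, on $\mathcal E$,
\begin{equation}\label{eq:emp}
\|Z^\Pi\|\le\lambda\sum_{I\in\Pi}c(I)+2\Delta\qquad\text{for every partition }\Pi .
\end{equation}

\subsection{Warm-up: an improper learning algorithm}\label{sec:improper}

The \emph{median tree} has intervals as nodes and $[n]$ as its root. A node $v$ is a leaf if $|v|=1$ or $N(v)=0$. Otherwise, let $x$ be the $\lceil N(v)/2\rceil$-th smallest sample in $v$. The children of $v$ are $\{x\}$ and the nonempty parts of $v$ to the left and to the right of $x$.

An internal node has at most half as many samples as its parent. Consequently,
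\begin{equation}\label{eq:levels}
\text{for each $j\ge0$, the internal nodes with $2^j\le N(v)<2^{j+1}$ are pairwise disjoint.}
\end{equation}
There are at most $m/2^j$ such nodes, so the tree has size $O(m)$. We can build it in time $O(m)$ by recording the first and last position of each value in the sorted sample. The costs are read from a table of integer square roots up to $m$.

A \emph{pruning of $v$} is a subtree $S$ rooted at $v$ in which each node keeps all or none of its children. The leaves of $S$ partition $v$; we call them its cells and write $g^S$ for the corresponding flattening. The \emph{weight} $w(S)$ is the total cost of all nodes of $S$. When no root is mentioned, it is $[n]$. For $\kappa\ge0$ define
\[
b_\kappa(v)=\max_{S\text{ a pruning of }v}\ \Big\{\sum_{u\text{ a cell of }S}\Big|N(u)-\frac{|u|}{|v|}N(v)\Big|-\kappa\,w(S)\Big\}.
\]
This measures how far the sample is from flat on $v$, after an allowance for noise. We only need it approximately.

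\begin{lemma}\label{lem:scores}
In total time $O(m)$ one can compute, for all nodes $v$, integers $b(v)$ with $b_{2\lambda}(v)\le b(v)\le b_\lambda(v)$.
\end{lemma}

The proof is in Appendix~\ref{app:scores}.

\algbox{
{\tt Learn-Histogram}

{\bf Input:} $n$ and $m$ sorted samples.
\begin{enumerate}
\item Build the median tree and compute the scores $b(v)$ of Lemma~\ref{lem:scores}.
\item Find a pruning $T$ that minimizes $\crit(T):=\sum_{v\text{ a cell of }T}b(v)+3\lambda\,w(T)$.
\item Output $N^T/m$.
\end{enumerate}}

Step 2 takes time $O(m)$. Indeed, the optimal value for prunings of $v$ satisfies
\[
M(v)=3\lambda c(v)+\min\Big\{b(v),\ \sum_{u\text{ a child of }v}M(u)\Big\},
\]
with the second option omitted at leaves. So Theorem~\ref{thm:main}(i) follows from the next lemma. The bound in expectation follows by integrating the tail, since the algorithm does not depend on $\delta$.

\begin{lemma}\label{lem:select}
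On $\mathcal E$, both $\|f-N^T\|$ and $w(T)$ are $O(mR_m(p)+\Delta)$.
\end{lemma}
\begin{proof}
Put $B=mR_m(p)+\Delta$. We exhibit a good pruning, bound its criterion, and then show that a small criterion forces a small error.

\emph{A good pruning.} Take $\Pi$ from Lemma~\ref{lem:bench}. Since $\sqrt{N(I)}\le\sqrt{f(I)}+|Z(I)|+1$, the event $\mathcal E$ gives $\sum_{I\in\Pi}\sqrt{N(I)}=O(B)$. Grow $T^*$ from the root, expanding a node whenever it is internal and is not contained in a cell of $\Pi$. The children of an expanded node $v$ have total cost at most $3c(v)\le6\sqrt{N(v)}$. By (\ref{eq:levels}), Lemma~\ref{lem:cut} applies to the expanded nodes with $\mu=N$. Thus
\[
w(T^*)\le2\sqrt m+120\sum_{I\in\Pi}\sqrt{N(I)}=O(B).
\]
Each cell $v$ of $T^*$ either lies inside a cell of $\Pi$ or contains no sample. In the first case, Fact~\ref{fact:flat}(b) gives $\|f-f^{T^*}\|_v\le2\|f-f^\Pi\|_v$. In the second, $\|f-f^{T^*}\|_v\le2f(v)=2|Z(v)|$. By (\ref{eq:emp}),
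\[
\|f-f^{T^*}\|\le2\|f-f^\Pi\|+2\|Z^{T^*}\|=O(B).
\]

\emph{Its criterion.} For each cell $v$ of $T^*$, choose a pruning $S_v$ attaining $b_\lambda(v)$. Attach these to $T^*$ to form a pruning $S$. Then
\begin{align*}
\sum_{v\text{ a cell of }T^*}b(v)&\le\|N^S-N^{T^*}\|-\lambda\sum_vw(S_v)\\
&\le\|f^S-f^{T^*}\|+\|Z^{T^*}\|+\Big(\|Z^S\|-\lambda\sum_vw(S_v)\Big)\\
&\le\|f-f^{T^*}\|+\lambda w(T^*)+4\Delta .
\end{align*}
The last step uses $f^S-f^{T^*}=(f-f^{T^*})^S$ and two applications of (\ref{eq:emp}). Hence $\crit(T)\le\crit(T^*)=O(B)$. The one-node pruning shows that $b(v)\ge-2\lambda c(v)$ for every $v$. Therefore $\crit(T)\ge\lambda w(T)$, and $w(T)=O(B)$.

\emph{The error.} Let $U=T\cup T^*$. This pruning refines both $T$ and $T^*$, and $w(U)\le w(T)+w(T^*)$. For each cell $v$ of $T$, use the subtree of $U$ rooted at $v$ in the definition of $b_{2\lambda}(v)$. Summing over $v$ gives
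\[
\|N^U-N^T\|\le\sum_{v\text{ a cell of }T}b(v)+2\lambda w(U).
\]
By Fact~\ref{fact:flat}(b) and (\ref{eq:emp}),
\begin{align*}
\|f-N^T\|&\le\|f-f^U\|+\|Z^U\|+\|N^U-N^T\|\\
&\le2\|f-f^{T^*}\|+2\Delta+3\lambda w(U)+\sum_{v\text{ a cell of }T}b(v)\\
&\le2\|f-f^{T^*}\|+2\Delta+3\lambda w(T^*)+\crit(T)=O(B).\qedhere
\end{align*}
\end{proof}

\subsection{Main result: proper learning without knowing $k$}\label{sec:proper}

Sampling noise may give $N^T$ many more modes than $p$ has. We remove them with a deterministic subroutine, described in Section~\ref{sec:reduce}.

\begin{lemma}\label{lem:reduce}
Let $g\ge0$ be constant on the cells of a given $t$-cell partition, with integer cell masses and $\|g\|=m$. Let $r\ge t$ be an integer. Algorithm {\tt Reduce-Modes}$(g,r)$ runs in time $O(1+(tm/r)\log n\log\log m)$ and outputs a distribution $h$ such that
\begin{enumerate}
\item[(a)] $\dtv(h,g/m)\le122\,r/m$;
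\item[(b)] $\md(h)\le\md(\phi)$ for every $\phi\ge0$ that is constant on the cells and has $\|\phi-g\|\le r$.
\end{enumerate}
\end{lemma}

\algbox{
{\tt Learn-Proper}

{\bf Input:} $n$, $\delta$, and $m$ sorted samples.
\begin{enumerate}
\item Run {\tt Learn-Histogram} to obtain the pruning $T$.
\item Set $r=\lambda w(T)+2\Delta$.
\item Output {\tt Reduce-Modes}$(N^T,r)$.
\end{enumerate}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The number of cells of $T$ is at most $w(T)\le r$. So Lemma~\ref{lem:reduce} applies and gives the running time. Assume $\mathcal E$. By (\ref{eq:emp}) we have $\|f^T-N^T\|\le r$. Lemma~\ref{lem:reduce}(b) and Fact~\ref{fact:modes}(a) then give
\[
\md(h)\le\md(f^T)\le\md(p).
\]
By Lemma~\ref{lem:reduce}(a) and Lemma~\ref{lem:select}, $\dtv(p,h)\le\|f-N^T\|/(2m)+122r/m=O(\rho)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kmodal}]
We use a geometric bucketing in the spirit of \cite{Bir87b}. Let $K=k+1$, and let $q$ be a $k$-modal distribution nearest to $p$. Split $[n]$ into at most $K$ intervals on which $q$ is monotone. Make each point with $q(x)\ge\eps/K$ a cell by itself. Within each monotone interval, group the other points by the value of $\lfloor\ln(1+nq(x))/\eps\rfloor$. These groups are intervals. The resulting partition $\Pi$ has
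\[
t\le\min\Big\{n,\ \frac{2K}\eps+\frac K\eps\ln\Big(1+\frac{\eps n}K\Big)\Big\}=O\Big(\frac K\eps\log\Big(1+\frac{\eps n}K\Big)\Big)
\]
cells, where we use the first bound if $\eps n\le K$ and the second otherwise.

On each cell, $q+1/n$ varies by a factor of at most $e^\eps\le1+2\eps$. Hence $\|q-q^\Pi\|\le4\eps$ and $\|p-p^\Pi\|\le2\|p-q\|+4\eps$. Fact~\ref{fact:flat}(c) and Cauchy--Schwarz give
\[
R_m(p)\le2\,\opt_k(p)+2\eps+\tfrac12\sqrt{t/m}.
\]
The first assertion now follows from Theorem~\ref{thm:main}(ii), after scaling $\eps$ by a constant.

For the second, run Step 3 with radii $r,2r,4r,\dots$ until the output is $k$-modal. The running times decrease geometrically. On $\mathcal E$ we have $\|mq^T-N^T\|\le2m\,\opt_k(p)+r$, so by Lemma~\ref{lem:reduce}(b) the final radius is at most twice this quantity. Lemma~\ref{lem:reduce}(a) and Lemma~\ref{lem:select} give the error bound.
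\end{proof}

\subsection{Removing modes}\label{sec:reduce}

We now prove Lemma~\ref{lem:reduce}. Combining the solutions for two nearby Lagrange multipliers is a familiar device in approximation algorithms (see, e.g., \cite{JV01}). Here the combination may create a few extra modes. We cancel them by deliberately spending more than the error budget.

If $r\ge m$ we output the uniform distribution, so assume $\eta:=r/m<1$. Define integers $a_0=0$ and $a_{j+1}=a_j+\lfloor\eta(a_j+m)\rfloor$, stopping once $a_j\ge2mn$. Call the numbers $a_j/n$ \emph{levels}. Since $\eta m\ge1$, each step multiplies $a_j+m$ by at least $1+\eta/2$. Hence there are $O(\eta^{-1}\log n)$ levels.

Let $\mathcal G$ be the set of functions that are constant on the cells and whose values are levels. Rounding $y\in[0,2m]$ down to a level loses at most $\eta(y+m/n)$. Thus rounding $g$ gives $\bar g\in\mathcal G$ with $\|\bar g-g\|\le2r$. Any $\phi$ as in part (b) has $\|\phi\|\le2m$, so rounding it gives $\bar\phi\in\mathcal G$ with
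\begin{equation}\label{eq:round}
\|\bar\phi-g\|\le4r,\qquad\md(\bar\phi)\le\md(\phi).
\end{equation}

For a price $\gamma>0$, let $\psi_\gamma$ minimize $\|\psi-g\|+\gamma\,\md(\psi)$ over $\psi\in\mathcal G$, and let $e(\gamma)=\|\psi_\gamma-g\|$. To compute $\psi_\gamma$, label each boundary between cells ``up'' or ``down,'' allowing either label when the two values are equal. Then $\md(\psi)$ is the least possible number of label changes. We use a dynamic program whose state is a cell, its level, and the latest label. Passing to the next cell takes prefix minima over the levels for ``up'' and suffix minima for ``down,'' with a charge of $\gamma$ for changing the label. The total time is $O(t\eta^{-1}\log n)$. For integer $\gamma$, all values are integers after multiplication by $n$.

\algbox{
{\tt Reduce-Modes}$(g,r)$, for $r<m$
\begin{enumerate}
\item Let $\Gamma$ be the power of two in $(4r,8r]$. If $e(\Gamma)\le88r$, set $\psi=\psi_\Gamma$ and go to Step 4.
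\item By bisection on the exponent, find a power of two $\gamma\in[1,\Gamma/2]$ with $e(\gamma)\le88r<e(2\gamma)$.
\item Start with $\psi=\psi_\gamma$. From left to right, replace its values by those of $\psi_{2\gamma}$, one cell at a time. Stop as soon as $\|\psi-g\|>88r$.
\item Output $h=\psi/\|\psi\|$, or the uniform distribution if $\psi=0$.
\end{enumerate}}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Comparison with $\bar g$ gives $e(1)\le2r+t\le3r$. So the bisection starts with one endpoint on each side of the threshold $88r$, and it maintains this property. It uses $O(\log\log m)$ dynamic programs, which gives the running time.

We first note that $\psi_\gamma$ is nearly optimal on every interval $J$ that is a union of cells. For every price $\gamma$ and every $\chi\in\mathcal G$,
\begin{equation}\label{eq:local}
\|\psi_\gamma-g\|_J+\gamma\,\md_J(\psi_\gamma)\le\|\chi-g\|_J+\gamma\,\md_J(\chi)+4\gamma .
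\end{equation}
Indeed, replacing $\psi_\gamma$ by $\chi$ on $J$ cannot lower the objective. By Fact~\ref{fact:modes}(b), the replacement increases the number of modes by at most $\md_J(\chi)-\md_J(\psi_\gamma)+4$.

Next we show that $\|\psi-g\|\le122r$. This is clear if $\psi$ is chosen in Step 1. Otherwise, apply (\ref{eq:local}) at price $2\gamma$, with $\chi=\bar g$ and with $J$ the last cell replaced. It shows that the last replacement adds at most $2r+8\gamma\le34r$ to a distance that was at most $88r$. Normalization gives $\|mh-\psi\|=\big|m-\|\psi\|\big|\le\|\psi-g\|$, so $\|mh-g\|\le244r$. This proves (a).

For (b), by (\ref{eq:round}) it suffices to show $\md(\psi)\le\md(\bar\phi)$. If $\psi=\psi_\Gamma$ is chosen in Step 1, then $\md(\psi)\le\md(\bar\phi)+4r/\Gamma<\md(\bar\phi)+1$, as required. Otherwise let $J_1$ be the replaced prefix and $J_2$ the rest. Apply (\ref{eq:local}) with $\chi=\bar\phi$, at price $2\gamma$ on $J_1$ and at price $\gamma$ on $J_2$:
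\begin{align*}
\md_{J_1}(\psi)&\le\md_{J_1}(\bar\phi)+4+\frac{\|\bar\phi-g\|_{J_1}-\|\psi-g\|_{J_1}}{2\gamma},\\
\md_{J_2}(\psi)&\le\md_{J_2}(\bar\phi)+4+\frac{\|\bar\phi-g\|_{J_2}-\|\psi-g\|_{J_2}}{\gamma}.
\end{align*}
Adding these and using Fact~\ref{fact:modes}(b), we get
\[
\md(\psi)\le\md(\bar\phi)+10+\frac{2\|\bar\phi-g\|-\|\psi-g\|}{2\gamma}\le\md(\bar\phi)+10-\frac{80r}{2\gamma}.
\]
Since $2\gamma\le8r$, the right side is at most $\md(\bar\phi)$.
\end{proof}

\subsection{Proof of the partition inequality}\label{sec:dev}

Generate the samples by applying the inverse cdf of $p$ to $m$ independent uniform points of $[0,1)$. For $A\subseteq[0,1)$, let $\mu(A)$ be $m$ times its length, and let $Z(A)$ be the number of points in $A$ minus $\mu(A)$. After discarding cells of probability zero, a partition of $[n]$ becomes a partition of $[0,1)$ with $\mu(I)=f(I)$ and the same values $Z(I)$.

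Let $L=\lfloor\log_2m\rfloor$ and $\mu_j=m2^{-j}$, so that $1\le\mu_L<2$. A \emph{dyadic tree} is obtained from the root $[0,1)$ by repeatedly splitting a leaf of depth less than $L$ into its two halves. There are at most $2^s$ dyadic trees with $s$ nodes, since a tree is determined by listing in preorder which nodes are split.

\begin{claim}\label{claim:trees}
Let $z\ge0$. With probability at least $1-e^{-z}$, for all $s$ and $j$, every dyadic tree with $s$ nodes and height $j$ satisfies
\[
\sum_{v\text{ a node of depth }j}|Z(v)|\le3\sqrt{\mu_j}\,(3s+z).
\]
\end{claim}
\begin{proof}
Fix the tree and a sign for each of its nodes of depth $j$. These nodes are disjoint. So the signed sum of the $Z(v)$ is a sum of $m$ independent centered variables, each at most $2$ in absolute value, with total variance at most $s\mu_j$. Apply Bernstein's inequality with $x=3s+z$. Except with probability $e^{-x}$, the signed sum is at most $\sqrt{2s\mu_jx}+4x/3\le3\sqrt{\mu_j}\,x$. A union bound over trees and signs gives failure probability at most $\sum_{s\ge1}4^se^{-3s-z}\le e^{-z}$.
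\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
Assume the event of Claim~\ref{claim:trees}, and let $\Pi$ be any partition. Put $Q(\Pi)=\sum_{I\in\Pi}\sqrt{\mu(I)}$, and note that $Q(\Pi)\ge\sqrt m$. Grow a dyadic tree $D$ by splitting each node of depth less than $L$ that is not contained in a cell. Dyadic intervals whose measures lie in the same range $[2^j,2^{j+1})$ have the same depth and are disjoint. So Lemma~\ref{lem:cut} applies to the split nodes, and
\[
W:=\sum_{v\in D}\sqrt{\mu(v)}=\sqrt m+\sqrt2\sum_{v\text{ split}}\sqrt{\mu(v)}\le30\,Q(\Pi).
\]

Every leaf $v$ of $D$ satisfies
\begin{equation}\label{eq:leaf}
\sum_{I\in\Pi}|Z(I\cap v)|\le|Z(v)|+3\sqrt{\mu(v)}.
\end{equation}
This is immediate if $v$ lies in a cell. Otherwise $v$ has depth $L$, so $\mu(v)<2$. The left side is then at most the number of points in $v$ plus $\mu(v)$, which equals $Z(v)+2\mu(v)\le|Z(v)|+3\sqrt{\mu(v)}$.

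Let $s_j$ be the number of nodes of $D$ of depth at most $j$. Sum (\ref{eq:leaf}) over the leaves. For each $j$ up to the height of $D$, apply Claim~\ref{claim:trees} to $D$ truncated at depth $j$. This gives
\[
\sum_{I\in\Pi}|Z(I)|\le3W+\sum_j3\sqrt{\mu_j}\,(3s_j+z).
\]
A node of depth $i$ is counted in $s_j$ only for $j\ge i$, and $\sum_{j\ge i}\sqrt{\mu_j}\le4\sqrt{\mu_i}$. Hence $\sum_j\sqrt{\mu_j}\,s_j\le4W$, and
\[
\sum_{I\in\Pi}|Z(I)|\le39W+12z\sqrt m\le1170\,Q(\Pi)+12z\sqrt m .
\]

Let $X$ be the maximum of $\sum_{I\in\Pi}|Z(I)|-1170\,Q(\Pi)$ over all partitions of $[n]$. We have shown that $\Pr[X>12z\sqrt m]\le e^{-z}$ for all $z\ge0$, so $\E X\le12\sqrt m$. Changing one sample changes $X$ by at most $2$. By McDiarmid's inequality, $X\le12\sqrt m+\Delta$ with probability at least $1-\delta$. The theorem follows because $\sqrt m\le Q(\Pi)$ for every $\Pi$.
\end{proof}

\section{A lower bound around every distribution}

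In this section we prove Theorem~\ref{thm:lower}. Write $R=R_m(p)$.

For the upper bound, take $\Pi$ from Lemma~\ref{lem:bench} and let $q\in\mathcal B_m(p)$. By Fact~\ref{fact:flat}(b), $\|q-q^\Pi\|\le2\|q-p^\Pi\|\le4R+2\|p-p^\Pi\|$. Also $q(I)\le2p(I)$ for every cell. Fact~\ref{fact:flat}(c), applied to $q$, gives $R_m(q)=O(R+m^{-1/2})$. Now apply Theorem~\ref{thm:main}(i).

For the lower bound we may assume $R>0$. We use Assouad's hypercube method (see \cite{DL01}). The difficulty is to find, for an arbitrary $p$, perturbations that preserve its shape and have total size comparable to $R$. We find them by re-spacing the domain according to the variation of $\log p$.

\subsection{Constructing the perturbations}

For $x<n$ define a length
\[
\ell_x=\begin{cases}
\min\{1,|\ln(f(x+1)/f(x))|\}&\text{if $f(x)$ and $f(x+1)$ are both positive,}\\
0&\text{if both are zero,}\\
1&\text{otherwise.}
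\end{cases}
\]
Put $V(x)=\sum_{y<x}\ell_y$. In this section a \emph{dyadic interval} is a set $D=[i2^{-j},(i+1)2^{-j})$ with integers $i,j\ge0$. We write $|D|$ for its length, $3D$ for the open interval with the same center and three times the length, and $\nu(D)=f(V^{-1}(D))$. Call $D$ \emph{heavy} if $|D|^2\nu(D)>1$, and \emph{light} otherwise. There are finitely many heavy intervals, since each is longer than $m^{-1/2}$ and contains some $V(x)$.

\begin{lemma}\label{lem:family}
There is a finite family $\mathcal D$ of dyadic intervals, with $\nu(D)>0$ and with pairwise disjoint triples $3D$, such that
\[
\sum_{D\in\mathcal D}\min\big\{|D|\nu(D),\sqrt{\nu(D)}\big\}\ge mR/78.
\]
\end{lemma}
\begin{proof}
Let $A$ be the sum of $\nu(D)$ over light intervals of length $1$. Let $H$ be the sum of $1/|D|$ over all heavy intervals. We first show that
\begin{equation}\label{eq:AH}
2mR\le4A+12H .
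\end{equation}
Start from the unit intervals and halve heavy intervals until only light ones remain. Since $V$ is non-decreasing, their nonempty preimages form a partition $\Pi$ of $[n]$. Inside a cell $I=V^{-1}(D)$ the lengths $\ell_x$ sum to less than $|D|\le1$. So $f$ either vanishes on $I$ or varies there by a factor of at most $e^{|D|}\le1+2|D|$. Thus $\|f-f^\Pi\|_I\le2|D|\nu(D)$.

If $|D|=1$, the cell contributes at most $4\nu(D)$ to the right side of Fact~\ref{fact:flat}(c). Otherwise $D$ is a light half of a heavy interval, and the cell contributes at most $2|D|\nu(D)+\sqrt{\nu(D)}\le3/|D|$. The two halves of a heavy $D'$ therefore contribute at most $12/|D'|$. This proves (\ref{eq:AH}).

We now give two candidate families. For the first, divide the light unit intervals with $\nu(D)>0$ into three classes by their left endpoints modulo $3$. Triples within a class are disjoint, and each term of the sum in the lemma equals $\nu(D)$. So one class has sum at least $A/3$.

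For the second, scan the heavy intervals from shortest to longest. Keep an interval if its triple is disjoint from the triples of those already kept. Every heavy $D$ can then be charged to a kept $D^*$ with $|D^*|\le|D|$ whose center is at distance less than $3|D|$ from that of $D$. At most six intervals of each length are charged to $D^*$, so their total contribution to $H$ is at most $12/|D^*|$. The term of $D^*$ in the lemma exceeds $1/|D^*|$, because $D^*$ is heavy. So the kept family has sum at least $H/12$.

By (\ref{eq:AH}), the larger of the two sums is at least $2mR/(12+144)=mR/78$.
\end{proof}

For $D\in\mathcal D$, let $\tau_D$ be the continuous function that is $1$ on $D$, is $0$ outside $3D$, and is linear on the two remaining intervals. Define
\[
W_D=\sum_xf(x)\tau_D(V(x)),\qquad \xi_D=\min\{|D|,W_D^{-1/2}\}\cdot\tau_D,\qquad s_D=\sum_xf(x)\xi_D(V(x)).
\]
The function $\xi_D$ is $1$-Lipschitz and takes values in $[0,1]$. Moreover,
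\begin{equation}\label{eq:xi}
\sum_xf(x)\xi_D(V(x))^2\le1,\qquad s_D=\min\big\{|D|W_D,\sqrt{W_D}\big\}.
\end{equation}
Since $W_D\ge\nu(D)$, Lemma~\ref{lem:family} gives $\sum_Ds_D\ge mR/78$. Since the triples are disjoint, $\sum_Ds_D^2\le\sum_DW_D\le m$.

Choose $\theta\in(0,1/4]$ with $\theta\sum_Ds_D=mR/312$. For $\sigma\in\{-1,1\}^{\mathcal D}$ put
\[
\Xi_\sigma=\sum_D\sigma_D\xi_D,\qquad f_\sigma(x)=f(x)\big(1+\theta\,\Xi_\sigma(V(x))\big),\qquad q_\sigma=f_\sigma/\|f_\sigma\|.
\]

\begin{claim}\label{claim:nbhd}
Every $q_\sigma$ belongs to $\mathcal B_m(p)$.
\end{claim}
\begin{proof}
The triples are disjoint, so $\Xi_\sigma$ is $1$-Lipschitz and $|\Xi_\sigma|\le1$. Hence $\frac34f\le f_\sigma\le\frac54f$, which gives $\frac35p\le q_\sigma\le\frac53p$. Also $\|mq_\sigma-f\|\le2\|f_\sigma-f\|=2\theta\sum_Ds_D$, so $\dtv(p,q_\sigma)\le R/312$.

From $x$ to $x+1$, the logarithm of the multiplier $1+\theta\,\Xi_\sigma(V(x))$ changes by at most $\theta\ell_x/(1-\theta)\le\ell_x/3$. If $f(x)$ and $f(x+1)$ are both positive, this is at most a third of the absolute change in $\ln f$, so the sign of the difference is preserved. If either is zero, the sign is preserved because the multiplier is positive.
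\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:lower}}

Let $\sigma$ and $\sigma'$ differ only at $D$. For $|a|\le1$ we have $(\sqrt{1+a}-\sqrt{1-a})^2\le2a^2$. So (\ref{eq:xi}) gives $\|\sqrt{f_\sigma}-\sqrt{f_{\sigma'}}\|_2^2\le2\theta^2\le1/8$. For nonzero Euclidean vectors,
\[
\Big\|\frac a{\|a\|_2}-\frac b{\|b\|_2}\Big\|_2^2\le\frac{\|a-b\|_2^2}{\|a\|_2\|b\|_2}.
\]
Both $f_\sigma$ and $f_{\sigma'}$ have mass at least $3m/4$, so $\|\sqrt{q_\sigma}-\sqrt{q_{\sigma'}}\|_2^2\le1/(6m)$. This squared Hellinger distance is subadditive over products and bounds the squared total variation distance. Therefore $\dtv(q_\sigma^{\otimes m},q_{\sigma'}^{\otimes m})\le1/\sqrt6<1/2$.

Let $h$ be the output of any algorithm, possibly randomized, and write $\E_\sigma$ for expectation when the samples come from $q_\sigma$. On the set $J_D=V^{-1}(3D)$ we have $\|f_\sigma-f_{\sigma'}\|_{J_D}=2\theta s_D$. The runs on $q_\sigma$ and $q_{\sigma'}$ can be coupled to give the same output with probability at least $1/2$. By the triangle inequality,
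\[
\E_\sigma\|mh-f_\sigma\|_{J_D}+\E_{\sigma'}\|mh-f_{\sigma'}\|_{J_D}\ge\theta s_D .
\]
Now let $\sigma$ be uniformly random. Summing over the disjoint sets $J_D$ gives
\[
\E\|mh-f_\sigma\|\ge\frac\theta2\sum_Ds_D=\frac{mR}{624}.
\]
The effect of normalization is
\[
\E\|mq_\sigma-f_\sigma\|=\theta\,\E\Big|\sum_D\sigma_Ds_D\Big|\le\theta\Big(\sum_Ds_D^2\Big)^{1/2}\le\frac{\sqrt m}4 .
\]
Hence $\E[\dtv(h,q_\sigma)]\ge R/1248-1/(8\sqrt m)$. Some $\sigma$ attains at least this average, and Claim~\ref{claim:nbhd} completes the proof. \qed

\section{Conclusions and future work}

Up to a constant factor and an additive $O(m^{-1/2})$, the local difficulty of learning a $k$-modal distribution is the error of its best histogram. This error can be attained in linear time after sorting, and by a proper learner in near-linear time, in both cases without knowing $k$.

Several questions remain. Can the proper learner also run in time $O(m)$? Can the logarithm-free bound be combined with the coefficient $2+o(1)$ that \cite{HJOR22} obtain for the approximation error? Finally, Theorem~\ref{thm:dev} makes no reference to shape, so it may help in finding instance-optimal learners for other families, such as log-concave distributions, where piecewise linear hypotheses are the natural benchmark.

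\appendix

\section{Computing the scores in linear time}\label{app:scores}

We prove Lemma~\ref{lem:scores}. A separate dynamic program below each node would take total time $O(m\log m)$. To share the work, we treat the reference height as a variable and round intermediate results, much as in approximation schemes for knapsack \cite{IK75}. For $y\ge0$ let
\[
F_v^\kappa(y)=\max_{S\text{ a pruning of }v}\Big\{2\sum_{u\text{ a cell of }S}\max\{0,N(u)-y|u|\}-\kappa w(S)\Big\}.
\]
At $y_v=N(v)/|v|$ the numbers $N(u)-y_v|u|$ sum to zero, so $F_v^\kappa(y_v)=b_\kappa(v)$. Also,
\[
F_v^\kappa(y)=-\kappa c(v)+\max\Big\{0,\ 2N(v)-2y|v|,\ \sum_{u\text{ a child of }v}F_u^\kappa(y)\Big\},
\]
where the last option is omitted at leaves.

Working upward, we compute convex piecewise linear functions $G_v$ on $[0,\infty)$. Each is stored as the list of lines on its upper envelope, sorted by slope. At $v$, first form
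\[
H_v(y)=-\lambda c(v)+\max\Big\{0,\ 2N(v)-2y|v|,\ \sum_{u\text{ a child of }v}G_u(y)\Big\},
\]
again omitting the last option at leaves. Round the intercept of each line on the envelope of $H_v$ down to a multiple of $c(v)$. Let $G_v$ be the upper envelope of the rounded lines.

\paragraph{Accuracy.}
We claim that $F_v^{\lambda+1}\le G_v\le F_v^\lambda$. If this holds at the children of $v$, then $F_v^{\lambda+1}+c(v)\le H_v\le F_v^\lambda$. Since $H_v-c(v)\le G_v\le H_v$, the claim follows by induction. Set $b(v)=\lfloor G_v(y_v)\rfloor$. Every pruning has weight at least $1$, and $\lambda\ge2$, so
\[
b_{2\lambda}(v)\le b_{\lambda+1}(v)-1\le b(v)\le b_\lambda(v).
\]

\paragraph{Time.}
All lines have integer intercepts and integer slopes in $[-2|v|,0]$. A line on the envelope of $H_v$ has intercept at most $H_v(0)\le2N(v)$. Its intercept is at least $-\lambda c(v)$, because the line is non-increasing and meets $H_v\ge-\lambda c(v)$ at some $y\ge0$. After rounding, the envelope keeps at most one line for each intercept. So $G_v$ has at most $\lambda+1+2N(v)/c(v)=O(c(v))$ lines.

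Envelopes can be added by merging their breakpoints, and the envelope of lines sorted by slope can be found in a linear scan. Children cost no more than their parent, so an internal node takes time $O(c(v))$. A leaf takes time $O(1)$. By (\ref{eq:levels}), the total is
\[
O\Big(m+\sum_{j\ge0}\frac m{2^j}\cdot2^{j/2}\Big)=O(m).
\]
Breakpoints are ratios of $O(\log(mn))$-bit integers, so all comparisons are exact. \qed

\section{Estimates for the benchmark}\label{app:bench}

\begin{proof}[Proof of Lemma~\ref{lem:bench}]
Let $\Pi_0$ attain $R=R_m(p)$, so that $\E\|f-N^{\Pi_0}\|=2mR$. Jensen's inequality gives $\|f-f^{\Pi_0}\|\le2mR$. Fact~\ref{fact:flat}(a) gives $\sum_{I\in\Pi_0}\E|Z(I)|\le2mR$.

A centered binomial variable $Y$ with variance $\sigma^2>0$ has $\E Y^4\le\sigma^2+3\sigma^4$. By H\"older's inequality,
\[
\E|Y|\ge\frac{(\E Y^2)^{3/2}}{(\E Y^4)^{1/2}}\ge\frac{\sigma^2}{\sqrt{1+3\sigma^2}}\ge\tfrac12\min\{\sigma^2,\sigma\}.
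\]
All cells except at most one have $p(I)\le1/2$, and for these $Z(I)$ has variance at least $f(I)/2$. Hence
\[
A:=\sum_{I\in\Pi_0}\min\big\{f(I),\sqrt{f(I)}\big\}\le8mR+\sqrt m .
\]
Form $\Pi$ by merging each maximal run of consecutive cells with $f(I)<1$. There are at most $A$ cells with $f(I)\ge1$, and their terms $\sqrt{f(I)}+1$ sum to at most $2A$. So there are at most $A+1$ merged cells, and their total $f$-mass is at most $A$. A merged cell $J$ satisfies $\|f-f^\Pi\|_J\le2f(J)$ and $\sqrt{f(J)}+1\le f(J)+2$. The quantity in the lemma is therefore at most $2mR+7A+2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Take $3s+1$ consecutive blocks of any common length, and let $p$ be constant on each. Group the first $3s$ blocks into triples with masses $(0,s^{-2},0)$, and give the last block mass $1-1/s$. This distribution is $2s$-modal. Fact~\ref{fact:flat}(c), applied to the blocks, gives $R_m(p)\le m^{-1/2}$. This proves the upper bound.

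For a $t$-piece polynomial of degree $d$, the domain splits into at most $t(d+1)$ intervals of monotonicity. If $t(d+1)\le s/2$, the function is therefore monotone on at least $s/2$ triples. On such a triple its $L_1$ distance from $p$ is at least $s^{-2}$. To see this, pair each point of the middle block with a point of the empty block on the side where the function is at least as large. Hence $\opt_{t,d}(p)\ge1/(4s)>\eps$. So the expression in (\ref{eq:count}) can be at most $\eps$ only if $t(d+1)>s/2$, and then it requires $m\ge s/(2\eps^2)=\Omega(\eps^{-3})$.

Finally, the expression in (\ref{eq:surf}) is always at least $\sqrt{\log(m/\delta)/m}$, which gives the last assertion.
\end{proof}

\end{document}
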